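# A short proof that graphs with no long holes are χ-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott and Seymour proved Gyárfás's conjecture that graphs with bounded clique number and no long induced cycle have bounded chromatic number. We give a short, self-contained proof. Their analysis of multicovers, ticks and impressions is replaced by a one-paragraph Ramsey argument, and their three inductions on clique sizes are replaced by one. The only result quoted without proof is Ramsey's theorem.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. We prove the following theorem, conjectured by Gyárfás [6] in 1985.

**Theorem 1** (Chudnovsky, Scott and Seymour [3]). *For all integers $k,\ell>0$ there exists $c$ such that every graph with no clique of more than $k$ vertices and no hole of length more than $\ell$ has chromatic number at most $c$.*

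### Previous work

The case $k=2$ is due to Scott and Seymour [8]. The original proof [3] of the general case is the simplest that I know of. It builds a long sequence of nested covers, called a *cable*, and uses Ramsey's theorem to reduce to cables of two types. A cable of type 2 gives a long hole directly.

A cable of type 1 gives a *multicover*, which takes much more work [3, Section 2]. The multicover is made stable. A subgraph called a *tick* is then extracted, using a separate induction, a chain of pigeonhole arguments and a degeneracy argument. This extraction is iterated to obtain an *impression* of a large complete bipartite graph, which contains a long hole.

Stronger theorems are now known, with longer proofs. Chudnovsky, Scott, Seymour and Spirkl [5] find long odd holes, using the tick lemma of [3] and a theorem from [4]. Scott and Seymour [9] find holes of any prescribed residue. Abrishami et al. [1] find Burling graphs by a different analysis of nested covers, but they quote the multicover theorem [4, 7.3].

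### What is new

1. **The multicover argument is eliminated.** Before shrinking a cover, we save a few of its vertices, called *links*, and delete their neighbourhoods from the part of the graph that remains. In the formerly difficult case, this at once gives a large stable set in which every pair has a private common neighbour. Such a set forces a long hole (Lemma 4), by an argument that does not involve chromatic number. This replaces all of Section 2 of [3].

2. **One induction replaces three.** The proof in [3] uses induction on the clique number, on the size of a controlling clique, and on the clique number of a multicover. We use only the second. It already bounds the chromatic number of neighbourhoods, so the first is unnecessary. The third disappears with the ticks.

The cable and its five axioms are also replaced by a four-step construction.

The remaining ideas are adapted from [3]: controlling cliques, Steps 1, 2 and 4 of the construction, property (C), and the hole in Case 2. Lemma 3 is a version of [3, 5.1]. It uses Gyárfás's path argument [6], and the survey [10] attributes its idea to Scott. Private common neighbours were used by Bousquet and Thomassé [2] to find induced subdivisions in maximal triangle-free graphs. Apart from Ramsey's theorem [7], for pairs and for quadruples, everything we use is proved below.

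## 2. The statement proved by induction

Increasing $\ell$ only weakens the hypothesis of Theorem 1, so fix $\ell\ge 3$. A hole is *long* if its length is more than $\ell$. All constants may depend on $\ell$.

Write $[h]=\{1,\dots,h\}$. An *$h$-clique* is a clique with $h$ vertices, and $N(v)$ is the set of neighbours of $v$. For a set $S$ of vertices of a graph $G$:

- $\chi(S)$ is the chromatic number of $G[S]$;
- $\Gamma(S)$ is the set of vertices adjacent to every vertex of $S$;
- $N[S]$ consists of $S$ and all vertices with a neighbour in $S$, and $N[v]=N[\{v\}]$;
- $\mu(S)=\chi(N[S])$.

We say that $S$ *covers* $C$ if every vertex of $C$ has a neighbour in $S$. In that case $\mu(S)\ge\chi(C)$. Both $\chi$ and $\mu$ are monotone and subadditive. In particular, if a set $C$ is partitioned into at most $q$ parts, then some part has chromatic number at least $\chi(C)/q$.

Call $G$ *$(h,\tau)$-tame* if $\mu(\Gamma(X))\le\tau$ for every $h$-clique $X$ of $G$.

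**Theorem 2.** *For all integers $h,\tau\ge1$ there is an integer $c_h(\tau)$ such that every $(h,\tau)$-tame graph with no long hole has chromatic number at most $c_h(\tau)$.*

If $\omega(G)\le k$, then $\Gamma(X)=\emptyset$ for every $k$-clique $X$, so $G$ is $(k,1)$-tame. Thus Theorem 2 implies Theorem 1, with $c=c_k(1)$.

## 3. Two lemmas

The first lemma is the case $h=1$ of Theorem 2.

**Lemma 3.** *If $\tau\ge1$ and $G$ is a $(1,\tau)$-tame graph with no long hole, then $\chi(G)\le4\ell\tau$.*

*Proof.* By hypothesis, every ball of radius two has chromatic number at most $\tau$. Suppose that $\chi(G)>4\ell\tau$. We may assume that $G$ is connected. Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. Edges join only equal or consecutive layers, so $\chi(L_p)>2\ell\tau$ for some $p$, and necessarily $p\ge3$. Let $K_0$ be the vertex set of a component of $G[L_p]$ with $\chi(K_0)>2\ell\tau$, and let $v_0\in L_{p-1}$ have a neighbour in $K_0$.

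For $i=0,\dots,\ell-1$, let $K_{i+1}$ be the vertex set of a component of $G[K_i\setminus N(v_i)]$ with largest chromatic number. Then $\chi(K_{i+1})\ge\chi(K_i)-\tau$. Since $G[K_i]$ is connected and contains a neighbour of $v_i$, we can choose $v_{i+1}\in K_i\cap N(v_i)$ with a neighbour in $K_{i+1}$. The path $v_0v_1\cdots v_\ell$ is induced, and only its last vertex has a neighbour in $K_\ell$.

Since $\chi(K_\ell)>\ell\tau$, some $w\in K_\ell$ is at distance at least three from each of $v_0,\dots,v_{\ell-1}$. Let $u\in L_{p-1}$ be a neighbour of $w$. Then $u$ is distinct from and nonadjacent to $v_0,\dots,v_{\ell-1}$. Take a shortest path from $v_\ell$ to $u$ with interior in $K_\ell$, and a shortest path from $u$ to $v_0$ with interior in $L_0\cup\dots\cup L_{p-2}$. Together with $v_0\cdots v_\ell$ they form a long hole, a contradiction. ∎

**Lemma 4.** *For every integer $\kappa\ge1$ there exists $m\ge\ell$ with the following property. Let $G$ be a graph with $\omega(G)\le\kappa$, and let $S=\{x_1,\dots,x_m\}$ be a stable set of $m$ vertices. Suppose that for all $i<j$ there is a vertex $y_{ij}$ with $N(y_{ij})\cap S=\{x_i,x_j\}$. Then $G$ has a long hole.*

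*Proof.* The vertices $y_{ij}$ are distinct and lie outside $S$. Put $q=\kappa+1$ and $s=\max(2q,\ell+1)$. Colour each quadruple $a<b<c<d$ of indices by recording which of
$$y_{ab}y_{cd},\qquad y_{ac}y_{bd},\qquad y_{ad}y_{bc}$$
are edges. By Ramsey's theorem, if $m$ is large enough then there are $s$ indices whose quadruples all have the same colour. Renumber them $1,\dots,s$ in order. If this colour included the first, second or third edge, then respectively
$$\{y_{2i-1,\,2i}:i\in[q]\},\qquad \{y_{i,\,q+i}:i\in[q]\},\qquad \{y_{i,\,2q+1-i}:i\in[q]\}$$
would be a $q$-clique, which is impossible. So $y$'s indexed by disjoint pairs from $[s]$ are nonadjacent. Hence every chord of the cycle
$$x_1\,y_{12}\,x_2\,y_{23}\,x_3\cdots x_s\,y_{1s}\,x_1$$
joins the two neighbours on the cycle of some $x_i$. Delete every such $x_i$. The remaining vertices induce a cycle of length at least $s$, which is a long hole. ∎

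## 4. Proof of Theorem 2

We use induction on $h$, starting from Lemma 3. Assume that $c_h(\sigma)$ exists for every $\sigma\ge1$, and let $G$ be an $(h+1,\tau)$-tame graph with no long hole. Tameness says that
$$\mu(\Gamma(X)\cap N(z))\le\tau\quad\text{for every $h$-clique $X$ and every } z\in\Gamma(X).\tag{1}$$
In particular, $G[N(z)]$ is $(h,\tau)$-tame for every vertex $z$. Put $\kappa=c_h(\tau)+1$. Then
$$\chi(N[z])\le\kappa\ \text{ for every vertex } z,\qquad\text{and hence}\qquad\omega(G)\le\kappa.\tag{2}$$

Take $m$ from Lemma 4. By Ramsey's theorem, choose $n$ such that every colouring of the pairs from $[n]$ with $2^h$ colours has a monochromatic set of $m$ indices. Define
$$d_n=\ell\tau,\qquad d_{j-1}=2^n\,c_h\big(nh\kappa+2^{nh}d_j\big)\quad(j=n,\dots,1).$$
We show that $c_{h+1}(\tau)=d_0$ works. Suppose for a contradiction that $\chi(G)>d_0$.

### The construction

In $n$ rounds we construct sets
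$$V(G)=C_0\supseteq C_1\supseteq\dots\supseteq C_n\qquad\text{and}\qquad Y_i^i\supseteq Y_i^{i+1}\supseteq\dots\supseteq Y_i^n\quad(i\in[n]),$$
such that $\chi(C_j)>d_j$, and $Y_i^j$ covers $C_j$ whenever $1\le i\le j$. Round $j$ starts with $C_{j-1}$ and its covers $Y_i^{j-1}$ for $1\le i<j$. It creates one new cover and shrinks the old ones, as follows.

**Step 1: make the vertices alike.** For $i<j$, call $v\in C_{j-1}$ *$i$-heavy* in this round if $\mu(Y_i^{j-1}\cap N(v))>\tau$. Partition $C_{j-1}$ according to the set of indices $i$ for which a vertex is $i$-heavy. Let $D$ be a part with $\chi(D)>2^{-n}d_{j-1}$.

**Step 2: find a new cover.** By the induction hypothesis, $G[D]$ is not $(h,\,nh\kappa+2^{nh}d_j)$-tame. So there is an $h$-clique $X_j=\{x_j^1,\dots,x_j^h\}\subseteq D$ such that the sets
$$B_j=\Gamma(X_j)\cap D\qquad\text{and}\qquad E=N[B_j]\cap D$$
satisfy $\chi(E)>nh\kappa+2^{nh}d_j$. Put $Y_j^j=B_j$.

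**Step 3: save the links.** For each $i<j$ and $r\in[h]$, choose a neighbour $y_{ij}^r\in Y_i^{j-1}$ of $x_j^r$, and call it a *link*. It exists because $Y_i^{j-1}$ covers $C_{j-1}$. Obtain $E'$ from $E$ by deleting $N[u]$ for every $u$ that is one of these links or lies in $X_j$. There are at most $nh$ such vertices $u$, so $\chi(E')>2^{nh}d_j$ by (2). All of $B_j$ has been deleted, so $B_j$ covers $E'$.

**Step 4: shrink the old covers.** The *trace* of a vertex $y$ is the set of $r\in[h]$ such that $y$ is adjacent to $x_j^r$. For each $v\in E'$ and each $i<j$, choose a neighbour of $v$ in $Y_i^{j-1}$, *with trace different from $[h]$ if possible*. Partition $E'$ according to the list of traces of these $j-1$ chosen neighbours. There are at most $2^{nh}$ lists, so some part $C_j$ has $\chi(C_j)>d_j$. Let $(T_{ij}:i<j)$ be its list, and let $Y_i^j$ be the set of vertices in $Y_i^{j-1}$ with trace $T_{ij}$. Then $Y_i^j$ covers $C_j$. This completes round $j$.

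We use three properties of the construction. The first two are immediate.

**(A)** $X_j\cup B_j\subseteq C_{j-1}\setminus C_j$. No vertex of $X_j$, and no link $y_{ij}^r$, has a neighbour in $C_j$.

**(B)** For $i<j$, a vertex of $Y_i^j$ is adjacent to $x_j^r$ if and only if $r\in T_{ij}$.

**(C)** If $i<j$ and $T_{ij}=[h]$, then every $z\in B_j$ has a neighbour $z'\in B_i\setminus\Gamma(X_j)$ such that $z'$ has no neighbour in $C_j$.

To prove (C), put $Y=Y_i^{j-1}\subseteq B_i$. By the preference in Step 4, every vertex of $Y$ with a neighbour in $C_j$ lies in $\Gamma(X_j)$. In particular, $Y\cap N(x_j^1)$ covers $C_j$. Since $\chi(C_j)\ge\chi(C_n)>\tau$, the vertex $x_j^1$ is $i$-heavy in round $j$. By Step 1 so is $z$; that is, $\mu(Y\cap N(z))>\tau$. By (1), some $z'\in Y\cap N(z)$ lies outside $\Gamma(X_j)$, and therefore has no neighbour in $C_j$. This proves (C).

### Finding a long hole

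By the choice of $n$, there are $I\subseteq[n]$ with $|I|=m$ and $T\subseteq[h]$ such that $T_{ij}=T$ for all $i<j$ in $I$.

**Case 1: $T\ne[h]$.** Fix $r\in[h]\setminus T$. By (A), the set $\{x_i^r:i\in I\}$ is stable and has $m$ vertices. For $i<j$ in $I$, the link $y=y_{ij}^r$ is adjacent to $x_j^r$ by its choice, and to $x_i^r$ because $y\in B_i$. It is not adjacent to $x_p^r$ for any other $p\in I$:

- if $p<i$, then $y\in B_i\subseteq C_p$, and (A) applies;
- if $i<p<j$, then $y\in Y_i^{j-1}\subseteq Y_i^p$, and (B) applies;
- if $p>j$, then $x_p^r\in C_j$, and (A) applies.

Since $\omega(G)\le\kappa$, Lemma 4 gives a long hole, a contradiction.

**Case 2: $T=[h]$.** Take $i_1<\dots<i_\ell$ in $I$. The set $B_{i_\ell}$ is nonempty, since it covers $C_n$; choose $z_\ell\in B_{i_\ell}$. For $s=\ell-1,\dots,1$, use (C) to choose a vertex $z_s\in B_{i_s}\setminus\Gamma(X_{i_{s+1}})$ that is adjacent to $z_{s+1}$ and has no neighbour in $C_{i_{s+1}}$. Choose any $x\in X_{i_1}$, and choose $x'\in X_{i_\ell}$ nonadjacent to $z_{\ell-1}$. Then
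$$P=x\,z_1\,z_2\cdots z_\ell\,x'$$
is an induced path. Indeed, by (A), its vertices are distinct and $x$ has no neighbour in $C_{i_1}$, which contains $z_2,\dots,z_\ell,x'$. For $s\le\ell-2$, the vertex $z_s$ has no neighbour in $C_{i_{s+1}}$, which contains $z_{s+2},\dots,z_\ell,x'$.

Put $Y=Y_{i_1}^n$. Since $Y\subseteq B_{i_1}$, and by (B), we have $Y\subseteq\Gamma(X_{i_s})$ for every $s\in[\ell]$. So (1) gives $\mu(Y\cap N(z_s))\le\tau$ for every $s$. But $Y$ covers $C_n$, so $\mu(Y)>\ell\tau$. Hence some $y\in Y$ is adjacent to none of $z_1,\dots,z_\ell$. This vertex is not on $P$, because every vertex of $P$ is adjacent to some $z_s$. It is adjacent to both $x$ and $x'$. Thus $P$ and $y$ form a hole of length $\ell+3$, a contradiction.

This proves Theorem 2, and hence Theorem 1. ∎
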